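\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\beats}{\succ}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}

\title{A short proof that the dice tournament is not quasirandom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
A random balanced die has $n$ faces, drawn independently and uniformly from
$[0,1]$ and conditioned to add up to $n/2$. Cornacchia and Hązła proved that,
for large $n$, four such dice form a transitive tournament with probability
above $3/8+\eps$, where $\eps>0$ is a constant. We give a short elementary
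proof. It needs no limit theorem, no asymptotic expansion of moments and no
result about three dice. Its tools are the Cauchy--Schwarz inequality, the
Fourier series of the sawtooth function and the Erd\H{o}s--Littlewood--Offord
lemma. The proof gives an explicit $\eps$ and includes the case of even $n$,
where dice can tie.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Comparing dice in pairs need not produce a ranking. Let us identify an
$n$-sided \emph{die} with the list $A=(a_1,\ldots,a_n)$ of its faces, and
define the \emph{margin} of $A$ over another die $B$ as
\begin{align*}
  S(A,B):=\sum_{i,j=1}^n\sgn(a_i-b_j)\;.
\end{align*}
The die $A$ \emph{beats} $B$, written $A\beats B$, if the margin is positive,
and the dice \emph{tie} if it is zero. For example,
$(2,4,9)\beats(1,6,8)\beats(3,5,7)\beats(2,4,9)$.

The dice in this example have equal face-sums. Conrey, Gabbard, Grant, Liu and
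Morrison~\cite{CGG16} conjectured that for random dice with equal face-sums the
``beats'' relation is \emph{quasirandom} in the sense of Chung and
Graham~\cite{CG91}: on any fixed number of dice, it should asymptotically look
like a tournament decided by fair coins. For three dice this was confirmed by
Polymath~\cite{Pol25}, in a model where the faces form a random sequence of
integers. For four dice, fair coins give a transitive tournament with
probability $4!/2^6=3/8$, while Polymath's simulations pointed to a larger
value.

Cornacchia and Hązła~\cite{CH25} proved that the value is indeed larger in the
continuous model. By a \emph{random balanced die} we mean a uniform random point
of the polytope
\begin{align*}
  \big\{a\in[0,1]^n: a_1+\cdots+a_n=n/2\big\}\;,
\end{align*}
that is, a die with iid uniform faces conditioned on their sum being $n/2$.
The purpose of this paper is a simple proof of their theorem.

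\begin{theorem}[\cite{CH25}]\label{thm:main}
There exists $\eps>0$ such that the following holds for all large enough $n$.
If $A,B,C,D$ are independent random balanced dice with $n$ faces, then, with
probability greater than $3/8+\eps$, no two of them tie and the ``beats''
relation on them is transitive.
\end{theorem}

The proof in~\cite{CH25} is written out for odd $n$, when ties have probability
zero. It establishes a conditional central limit theorem by estimating a random
characteristic function of three variables, in the manner of~\cite{Pol25}. It
then bounds a conditional covariance by means of Edgeworth expansions, in the
manner of~\cite{HMRZ20}. Later, Sah and Sawhney~\cite{SS24} determined the limit
of the whole dice tournament in two discrete models and deduced that it is not
quasirandom. Their proof also rests on Fourier estimates of the kind used for
local limit theorems.

Our argument never approximates the distribution of the margin, and every
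estimate in it can afford to lose a constant factor. In exchange, it does not
identify the limiting probability, and the value $\eps=10^{-26}$ that it gives
is far below what the simulations suggest.

\paragraph{Proof strategy}
Let $K:=\sgn S$ be the outcome of a match. If four dice are transitive with
probability close to $3/8$, then $K(A,B)$ is nearly orthogonal to every product
$u(A)v(B)$. For balanced dice, a Fourier series shows that $S(A,B)/n$ is close
in $L^2$ to a sum of boundedly many such products. Hence $\EE[KS]/n$ would have
to be small. But $KS=|S|$, so it remains to show that the margin is often of
order $n$, and that it is rarely zero. We get both facts by moving pairs of
faces in opposite directions. This keeps the dice balanced and exposes linearly
many independent fair bits.

Several of these ideas have precedents. The first step is a version of standard
facts about quasirandom tournaments~\cite{CG91,CR17}, and it counts transitive
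tournaments by their top two vertices, as in~\cite{CH25}. Our centering of the
margin is equivalent to Polymath's. Sah and Sawhney treat the margin as a
skew-symmetric bilinear form with good low-rank approximations, and they use
switchings in their Fourier estimates. The principle that a sign matrix realized
with large margins cannot be quasirandom is familiar from communication
complexity~\cite{For02,LS09}. Applying the Littlewood--Offord lemma to each side
of a bilinear form in turn is also standard, see~\cite{Cos13}. What we add is a
way of combining these ideas that makes the limit theorems unnecessary.

\paragraph{Organization}
In Section~\ref{sec:outline} we deduce Theorem~\ref{thm:main} from two lemmas
about a pair of dice. These lemmas are proved in Section~\ref{sec:margin}.

\paragraph{Notation}
From now on $A,B,C,D$ are independent random balanced dice, and $n$, which may
be odd or even, exceeds a sufficiently large absolute constant. A subscript, as
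in $\EE_C$, lists the dice over which we average. We write $\|\cdot\|_2$ for the
$L^2$ norm of a random variable, and also of a function on $[0,1]^2$ with
Lebesgue measure. A \emph{fair bit} is a uniform element of $\{0,1\}$, and
$\log$ is the natural logarithm.

\section{Proof outline}
\label{sec:outline}

\subsection{Reduction from four to two dice}

Recall that $K(A,B)=\sgn S(A,B)$, so that $K(B,A)=-K(A,B)$. We measure the
failure of quasirandomness by
\begin{align*}
  \tau:=\EE\big[K(A,C)K(B,C)K(A,D)K(B,D)\big]=\EE\big[R(A,B)^2\big]\;,
\end{align*}
where $R(A,B):=\EE_C[K(A,C)K(B,C)]$.

\begin{lemma}\label{lem:reduction}
The probability $P$ of the event in Theorem~\ref{thm:main} satisfies
\begin{align}\label{eq:transitive}
  P\ge\frac38(1+\tau)-36\Pr[S(A,B)=0]\;.
\end{align}
Furthermore, for all bounded measurable complex functions $u,v$ of a die,
\begin{align}\label{eq:product}
  \big|\EE[K(A,B)u(A)v(B)]\big|\le\tau^{1/4}\,\|u(A)v(B)\|_2\;.
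\end{align}
\end{lemma}

\begin{proof}
Consider the random variable
\begin{align*}
  W:=\frac1{16}\big(1+K(A,C)\big)\big(1+K(B,C)\big)
  \big(1+K(A,D)\big)\big(1+K(B,D)\big)\in[0,1]\;.
\end{align*}
If none of the six matches is tied, then $W$ is the indicator of the event that
both $A$ and $B$ beat both $C$ and $D$. A tournament on four vertices is
transitive exactly when one of its six pairs beats the complementary pair in
this way, and that pair is then unique. By symmetry and the union bound,
\begin{align*}
  P\ge6\big(\EE W-6\Pr[S(A,B)=0]\big)\;.
\end{align*}
Expand $16W$, and let $d(A):=\EE_C K(A,C)$. A single factor $K$ has mean zero,
and so does a product of two factors with no die in common. A product of two
factors with a die in common has mean $\EE[d(A)^2]\ge0$. Each product of three
factors has mean
\begin{align*}
  \EE\big[K(A,C)K(B,C)K(B,D)\big]=-\EE\big[d(C)K(B,C)d(B)\big]=0\;,
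\end{align*}
since exchanging $B$ and $C$ changes the sign of the last expectation. Thus
$16\EE W\ge1+\tau$, which gives~\eqref{eq:transitive}.

For~\eqref{eq:product}, we rename $B$ as $C$ and apply Cauchy--Schwarz twice:
\begin{align*}
  \big|\EE[K(A,C)u(A)v(C)]\big|^2
  &\le\|v\|_2^2\,\EE_C\big|\EE_A[K(A,C)u(A)]\big|^2\\
  &=\|v\|_2^2\,\EE\big[R(A,B)u(A)\overline{u(B)}\big]
  \le\tau^{1/2}\,\|u\|_2^2\,\|v\|_2^2\;.
\end{align*}
By independence, $\|u\|_2\|v\|_2=\|u(A)v(B)\|_2$.
\end{proof}

\subsection{Two estimates for a pair of dice}

Call a bounded measurable function $r:[0,1]^2\to\mathbb{C}$ \emph{centered} if
$\int_0^1r(x,t)\,\mathrm{d}t=\int_0^1r(t,x)\,\mathrm{d}t=0$ for every $x$, and
let
\begin{align*}
  S_r:=\sum_{i,j=1}^n r(a_i,b_j)\;.
\end{align*}
We also abbreviate $S=S(A,B)$ and $K=K(A,B)$. We need an upper bound on $S_r$
and a lower bound on $|S|$.

\begin{lemma}\label{lem:upper}
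If $r$ is centered, then $\|S_r\|_2\le6n\|r\|_2$.
\end{lemma}

\begin{lemma}\label{lem:lower}
For every integer $L\ge1$ we have $\Pr\big[|S|\le L^2\big]\le35L/\sqrt n$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

Lemma~\ref{lem:lower} with $L=1$ shows that $\Pr[S=0]\to0$. So,
by~\eqref{eq:transitive}, it is enough to bound $\tau$ away from zero. The same
lemma with $L=\lfloor\sqrt n/70\rfloor$ gives
\begin{align}\label{eq:mean}
  \EE[KS]=\EE|S|\ge L^2/2\ge10^{-4}n\;.
\end{align}

Let $h(x,y):=\sgn(x-y)-2(x-y)$. This function is centered, and $S=S_h$ because
$A$ and $B$ have equal face-sums. Off the diagonal, $h$ is the sawtooth function
$1-2\{x-y\}$, where $\{\cdot\}$ is the fractional part. Its expansion in
$L^2([0,1]^2)$ is therefore
\begin{align*}
  h=\sum_{k\ne0}\frac{e_k}{\pi\ii k}\;,\qquad\qquad
  e_k(x,y):=e^{2\pi\ii k(x-y)}\;.
\end{align*}
The functions $e_k$ with $k\ne0$ are centered and orthonormal. Hence the
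remainder $r:=h-\sum_{0<|k|\le N}e_k/(\pi\ii k)$ is centered, with
$\|r\|_2^2=\sum_{|k|>N}(\pi k)^{-2}\le1/(4N)$. By Lemma~\ref{lem:upper},
\begin{align*}
  \big|\EE[KS_r]\big|\le\|S_r\|_2\le3n/\sqrt N\;.
\end{align*}
On the other hand,
$S_{e_k}=\big(\sum_je^{2\pi\ii ka_j}\big)\big(\sum_je^{-2\pi\ii kb_j}\big)$ is a
function of $A$ times a function of $B$. By~\eqref{eq:product} and
Lemma~\ref{lem:upper},
\begin{align*}
  \big|\EE[KS_{e_k}]\big|\le\tau^{1/4}\|S_{e_k}\|_2\le6n\tau^{1/4}\;.
\end{align*}
Substituting $S=S_r+\sum_{0<|k|\le N}S_{e_k}/(\pi\ii k)$ into~\eqref{eq:mean}
and dividing by $n$, we obtain
\begin{align*}
  10^{-4}\le\frac3{\sqrt N}+\sum_{0<|k|\le N}\frac{6\tau^{1/4}}{\pi|k|}
  \le\frac3{\sqrt N}+4(1+\log N)\,\tau^{1/4}\;.
\end{align*}
For $N=10^{10}$ this yields $\tau^{1/4}\ge7\cdot10^{-7}$, so
$3\tau/8\ge9\cdot10^{-26}$. The theorem follows with $\eps=10^{-26}$.\qed

\section{Bounding the margin}
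\label{sec:margin}

\subsection{Tools}

We use the following classical consequence of Sperner's theorem.

\begin{lemma}[Erd\H{o}s--Littlewood--Offord lemma \cite{Erd45}]\label{lem:elo}
Let $\xi_1,\ldots,\xi_k$ be independent fair bits and let $c_1,\ldots,c_k$ be
real numbers with $|c_i|\ge w>0$. Then $\sum_ic_i\xi_i$ lies in any given
half-open interval of length $w$ with probability at most
$2^{-k}\binom{k}{\lfloor k/2\rfloor}\le1/\sqrt k$.
\end{lemma}

In particular, a sum of $k$ independent fair bits takes each value with
probability at most $1/\sqrt k$.

Next, we show that as long as we look at only half of a die, the conditioning
costs at most a constant factor. This is a familiar device for random walk
bridges.

\begin{lemma}\label{lem:half}
For every set $I$ of at most $\lceil n/2\rceil$ indices, the faces
$(a_i)_{i\in I}$ have a joint density on $[0,1]^I$ which is bounded by $3$.
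\end{lemma}

\begin{proof}
Let $T_k$ be a sum of $k$ iid uniform variables in $[0,1]$, and let $\phi_k$ be
its density. With $k:=n-|I|\ge\lfloor n/2\rfloor$, the density in question is
\begin{align}\label{eq:density}
  \frac{\phi_k\big(n/2-\sum_{i\in I}a_i\big)}{\phi_n(n/2)}\;.
\end{align}
For the numerator, note that $\phi_k(x)=\Pr[x-1<T_{k-1}\le x]$. Write each
summand of $T_{k-1}$ as $(\xi_i+u_i)/2$, where $\xi_i$ is a fair bit and $u_i$
is an independent uniform variable in $[0,1]$. Given all the $u_i$, the event
allows at most two values of $\sum_i\xi_i$. Hence $\phi_k\le2/\sqrt{k-1}$.

For the denominator, $\phi_n$ is a convolution of symmetric unimodal densities,
so its maximum is $M:=\phi_n(n/2)$. Among densities bounded by $M$, the variance
is smallest for the uniform density on an interval of length $1/M$. Thus
$n/12\ge1/(12M^2)$, that is, $M\ge1/\sqrt n$. Altogether, \eqref{eq:density} is
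at most $2\sqrt{n/(k-1)}\le2\sqrt2+o(1)<3$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:upper}}

Split the indices into two halves of sizes $\lfloor n/2\rfloor$ and
$\lceil n/2\rceil$. This splits $S_r$ into four blocks
$\sum_{i\in I,j\in J}r(a_i,b_j)$, where each of $I$ and $J$ is one of the halves.

Suppose first that all faces are iid uniform. Then any two distinct terms of a
block are orthogonal, since some face appears in only one of them and $r$ is
centered. The block therefore has squared norm $|I||J|\,\|r\|_2^2$. For balanced
dice, Lemma~\ref{lem:half} bounds the joint density of the faces in the block by
$9$, so the squared norm is at most $9|I||J|\,\|r\|_2^2$. By the triangle
inequality,
\begin{align*}
  \|S_r\|_2
  \le3\Big(\sqrt{\lfloor n/2\rfloor}+\sqrt{\lceil n/2\rceil}\Big)^2\|r\|_2
  \le6n\|r\|_2\;,
\end{align*}
as claimed.\qed

\subsection{Proof of Lemma~\ref{lem:lower}}

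\paragraph{Step 1: Finding fair bits}
Let $I_s:=\big(\frac{s-1}6,\frac s6\big)$ for $s=1,\ldots,6$. For
$1\le i\le\lfloor n/4\rfloor$, call the pair $(a_{2i-1},a_{2i})$, or the pair
$(b_{2i-1},b_{2i})$, a \emph{switch} if it lies in one of the two squares listed
for its die below. The square determines the \emph{state} of the switch.
\begin{align*}
  \begin{array}{c|cc}
    &\text{state }0&\text{state }1\\\hline
    A&I_1\times I_5&I_3\times I_3\\
    B&I_2\times I_6&I_4\times I_4
  \end{array}
\end{align*}
Let $p$ and $q$ be the numbers of switches of $A$ and $B$. For iid uniform faces,
each would be binomial with parameters $\lfloor n/4\rfloor$ and $1/18$, with
mean $n/72-\cO(1)$. They depend on at most half of the faces, so Chebyshev's
inequality and Lemma~\ref{lem:half} give
\begin{align}\label{eq:many}
  \Pr\big[\min(p,q)<n/100\big]=\cO(1/n)\;.
\end{align}

Changing a switch from state $0$ to state $1$ means translating its pair of
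faces by $(1/3,-1/3)$. Let $A_0$ and $B_0$ be the dice obtained by resetting all
switches to state $0$. The balanced dice $A$ with a given set of $p$ switches
form $2^p$ disjoint regions, one for each choice of states. Since the
translation preserves the face-sum, these regions are translates of each other,
and the same is true for $B$. The dice are uniform and independent, so,
conditioned on $A_0$ and $B_0$, the states $\xi_1,\ldots,\xi_p$ of $A$ and
$\zeta_1,\ldots,\zeta_q$ of $B$ are independent fair bits. From now on we fix
$A_0$ and $B_0$ with $p,q\ge n/100$.

\paragraph{Step 2: The margin as a function of the bits}
Take a switch of $A$ in state $\xi$ and a switch of $B$ in state $\zeta$. For
$(\xi,\zeta)=(0,0),(1,0),(0,1),(1,1)$, the four comparisons between their faces
contribute $-2,0,0,-4$ to $S$, respectively. In other words, they contribute
$-2+2\xi+2\zeta-6\xi\zeta$. Every comparison that is not between two switches
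depends on at most one bit, and so is an affine function of that bit.
Consequently,
\begin{align}\label{eq:bilinear}
  S=c+\sum_{j=1}^q\beta_j\zeta_j+\sum_{i=1}^p(\alpha_i-6Z)\,\xi_i\;,
  \qquad\qquad Z:=\sum_{j=1}^q\zeta_j\;,
\end{align}
where $c$, $\alpha_i$ and $\beta_j$ depend only on $A_0$ and $B_0$.

\paragraph{Step 3: Anticoncentration}
Call an index $i$ \emph{weak} if $|\alpha_i-6Z|<3L$. This allows at most $L$
values of $Z$, so each index is weak with probability at most $L/\sqrt q$. By
Markov's inequality, the probability that more than $p/2$ indices are weak is at
most $2L/\sqrt q$.

Now fix values of $\zeta_1,\ldots,\zeta_q$ for which at most $p/2$ indices are
weak, and fix $\xi_i$ for all weak $i$. At least $p/2$ independent fair bits
remain in~\eqref{eq:bilinear}, each with a coefficient of absolute value at
least $3L$. The interval $[-L^2,L^2]$ is covered by $L$ half-open intervals of
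length $3L$. By Lemma~\ref{lem:elo}, it contains $S$ with probability at most
$L\sqrt{2/p}$.

Adding these two bounds, using $p,q\ge n/100$ and accounting
for~\eqref{eq:many}, we conclude that
\begin{align*}
  \Pr\big[|S|\le L^2\big]
  \le\frac{(20+10\sqrt2)L}{\sqrt n}+\cO\left(\frac1n\right)
  \le\frac{35L}{\sqrt n}\;,
\end{align*}
where the constant in $\cO(1/n)$ does not depend on $L$.\qed

\end{document}
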